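\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Huf}{H^{\rm uf}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\title{The K\"unneth formula fails for uniformly finite homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the K\"unneth problem for uniformly finite homology in the negative. We construct a group $G$ of type $F_\infty$ whose uniformly finite homology is concentrated in degree $3$, while that of $G\times G$ is non-zero in degree $5$. This holds with both integral and real coefficients. The uniformly finite homology of $G$ is isomorphic, as a graded group, to that of a product of three trees. Hence no formula can compute the uniformly finite homology of a product from the homology groups of its factors, even for Cayley graphs.

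The proof has two parts. We use two Paley-type inequalities to construct matrices over the group ring of a lamplighter group which are surjective on bounded functions but do not remain so after taking a product. We then realize these matrices in uniformly finite homology by means of graph products. In the positive direction, we prove a K\"unneth formula for coarse homology over a field, and two K\"unneth theorems on the degrees in which uniformly finite homology vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

The {\it coarse homology} $H_\ast$ of Roe \cite{Roe} and the {\it uniformly finite homology} $\Huf_\ast$ of Block--Weinberger \cite{BW} are quasi-isometry invariants of graphs; see \cite{NY}. Both are defined by infinite sums of tuples of vertices of bounded diameter, and the second requires the coefficients to be bounded as well. In degree zero, uniformly finite homology detects amenability. In higher degrees it is hard to compute, and few general tools are available.

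Asao \cite{Asao} recently exhibited both theories as limits of magnitude--path spectral sequences and obtained Mayer--Vietoris sequences for them. His paper ends by asking whether they satisfy a {\it K\"unneth formula}. For finite chains, Hepworth--Roff \cite{HR} proved K\"unneth theorems for the pages of the spectral sequence. Products in uniformly finite homology were studied by Diana \cite{Diana} and Diana--Nowak \cite{DN}. The latter showed that the uniformly finite homology of a product of $n$ non-amenable trees is concentrated in degree $n$, as a K\"unneth formula would predict.

As Asao observes, the chains of a product do not form an algebraic tensor product, so some completion is needed. Whichever completion one chooses, and whether or not Tor terms are included, a K\"unneth formula implies the following statement.
\begin{itemize}
\item[(K)] If the homology of $X$ vanishes in degrees less than $p$, and that of $Y$ vanishes in degrees less than $q$, then the homology of $X\times Y$ vanishes in degrees less than $p+q$.
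\end{itemize}
Our main result is that (K) is false for uniformly finite homology. Throughout the paper, $A$ denotes either $\Z$ or $\R$, and the homology of a finitely generated group means that of its Cayley graph.

\begin{thm}[Proposition \ref{main}]\label{thmA}
There are groups $G_3,G_4,\dots$ of type $F_\infty$ such that, for $A=\Z$ and $A=\R$ and for all $p,q\geq3$, we have
\[
\Huf_k(G_p;A)=0\quad\text{for all }k\neq p,
\qquad\text{but}\qquad
\Huf_{p+q-1}(G_p\times G_q;A)\neq0.
\]
\end{thm}

In particular these groups are finitely presented. The theorem also excludes formulas of a less familiar shape.

\begin{thm}[Proposition \ref{noformula}]\label{thmB}
Let $T$ be the product of three free groups of rank two. Then $\Huf_\ast(G_3;A)\cong\Huf_\ast(T;A)$ as graded $A$-modules, whereas
\[
\Huf_5(G_3\times G_3;A)\neq0=\Huf_5(T\times T;A).
\]
\end{thm}

The groups come from a realization theorem, which converts linear equations over a group ring into uniformly finite homology. Graph products enter here in the spirit of Davis's reflection group trick and of the computations of Davis--Okun \cite{DO}.

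\begin{thm}[Proposition \ref{realization}]\label{thmC}
Let $\Pi$ be a subgroup of Thompson's group $V$, let $\sigma$ be a finite matrix over $\Z\Pi$, and let $p\geq3$. There is a group $G\geq\Pi$ of type $F_\infty$ such that $\Huf_p(G;A)$ and $\Huf_{p-1}(G;A)$ are the kernel and the cokernel of $\sigma$ acting on bounded $A$-valued functions on $G$, and $\Huf_k(G;A)=0$ for all other $k$.
\end{thm}

It remains to find a matrix for which every equation $\sigma x=y$ with bounded $y$ has a bounded solution, but for which this property is lost in a product. Our matrices are defined over a lamplighter group. On a single lamp they involve a projection $e$ of large norm on $\ell^\infty$. The output of $e$ can be made small, {\it non-linearly}, by adding a term from either of two orthogonal subspaces. These two corrections are finite versions of Paley's inequality \cite{Paley} and of a complementary inequality; see Fournier \cite{Fou}. Each factor of the product uses one of them. Orthogonality makes both corrections invisible along the diagonal of the product, where the large norm of $e$ is then multiplied from lamp to lamp.

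The following results describe what remains true. Their proofs are comparatively soft. We write $m(G)\in\{0,1,\dots,\infty\}$ for the least $k$ with $\Huf_k(G;\R)\neq0$.

\begin{thm}[Propositions \ref{coarse}, \ref{nonvanishing} and \ref{vanishing}]\label{thmD}
\begin{enumerate}
\item For locally finite graphs $X,Y$ and a field $\kk$, we have
\[
H_n(X\times Y;\kk)\cong\bigoplus_{i+j=n}H_i(X;\kk)\,\widehat\otimes\,H_j(Y;\kk),
\]
and a summand vanishes if and only if one of its two factors does.
\item Let $G,G'$ be groups of type $F_\infty$. If $\Huf_p(G;\R)\neq0$ and $\Huf_q(G';\R)\neq0$, then $\Huf_{p+q}(G\times G';\R)\neq0$. In particular $m(G\times G')\leq m(G)+m(G')$. Equality holds if $m(G)\leq1$ or $m(G')\leq 1$.
\end{enumerate}
\end{thm}

Thus equality always holds when $\min\{m(G),m(G')\}\leq1$, and it can fail for every pair of finite values that are at least $3$. We do not know whether it can fail when the minimum is $2$.

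\paragraph{Organization of the paper.}
Section \ref{prelim} introduces coefficients in normed abelian groups and constructs a group whose uniformly finite homology vanishes with all such coefficients. Section \ref{positive} proves Theorem \ref{thmD} and is independent of the later sections. Section \ref{lamp} constructs the matrices, Section \ref{graphprod} proves the realization theorem, and Section \ref{failure} combines them.

\section{Preliminaries}\label{prelim}

\subsection{Coarse and uniformly finite chains}
All graphs whose homology we consider are connected and locally finite. A {\it coarse $n$-chain} on $X$ is a function on $X^{n+1}$ whose support consists of tuples of uniformly bounded diameter. The boundary is the alternating sum of the maps which sum over one entry of the tuple. This defines $H_\ast(X;\kk)$ for a coefficient field $\kk$. If $X$ has bounded degree, the bounded $A$-valued coarse chains define $\Huf_\ast(X;A)$. The box product and the strong product of two graphs are quasi-isometric, so $X\times Y$ may denote either.

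A {\it normed abelian group} is an abelian group $U$ with a symmetric, subadditive function $|\cdot|:U\to[0,\infty)$ vanishing only at $0$. For a set $\Omega$, we write $\ell^\infty(\Omega;U)$ for the group of bounded functions with the supremum norm $\|\cdot\|$. A group acting on $\Omega$ acts on these functions by $(gf)(x)=f(g^{-1}x)$. We will often use the identity
\begin{equation}\label{exp}
\ell^\infty(\Omega\times\Omega';U)=\ell^\infty(\Omega;\ell^\infty(\Omega';U)).
\end{equation}

\begin{df}
For a group $G$ and a normed abelian group $U$, we put
\[
\Huf_\ast(G;U)=H_\ast(G;\ell^\infty(G;U)).
\]
\end{df}

For finitely generated $G$ and $U=A$, this is the uniformly finite homology of a Cayley graph \cite{BNW}. Indeed, a set of tuples has bounded diameter exactly when it meets finitely many $G$-orbits, so the uniformly finite chain complex is the standard complex computing $H_\ast(G;\ell^\infty(G;A))$. We refer to \cite[Chapter VII]{Brown} for equivariant homology and the Hochschild--Serre spectral sequence.

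\subsection{Groups with vanishing homology}

\begin{df}
A group $S$ is {\it uf-acyclic below $r$} if $\Huf_i(S;U)=0$ for all $i<r$ and all normed abelian groups $U$. It is {\it uf-acyclic} if this holds for every $r$.
\end{df}

Let $F$ be the free group of rank two. Part (2) of the next lemma is the Eilenberg swindle of \cite{DN}, with coefficients.

\begin{lem}\label{swindle}
\begin{enumerate}
\item Let $S\leq G$ be uf-acyclic below $r$. Then $H_i(S;\ell^\infty(G;U))=0$ for $i<r$. If $S$ is normal, then $G$ is uf-acyclic below $r$.
\item The group $F^r$ is uf-acyclic below $r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A choice of coset representatives and \eqref{exp} identify $\ell^\infty(G;U)$ with $\ell^\infty(S;\ell^\infty(S\backslash G;U))$ as an $S$-module. This gives the first assertion. The second follows from the Hochschild--Serre spectral sequence.

(2) The groups $\Huf_\ast(F;U)$ are computed by bounded $U$-valued cellular chains on the Cayley tree. At each vertex, label two of the edges leading away from the identity as the first and the second edge. Let $\gamma_v$ be the ray which leaves $v$ by its first edge and afterwards always takes the second edge. These rays are edge-disjoint. Hence, for bounded $f$, the chain $-\sum_v f(v)\gamma_v$ is bounded and has boundary $f$. So $\Huf_i(F;U)=0$ for $i\neq1$, and $\Huf_1(F;U)$ is the normed group $U_1$ of bounded $1$-cycles.

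For any group $S$, it follows from \eqref{exp} that $H_i(F;\ell^\infty(F\times S;U))$ is $\ell^\infty(S;U_1)$ for $i=1$ and is zero otherwise. Thus $\Huf_i(F\times S;U)\cong\Huf_{i-1}(S;U_1)$, and we conclude by induction on $r$.
\end{proof}

Thompson's group $V$ is of type $F_\infty$ \cite{Brown87}, and it contains $F$ and $V\times V$. It also contains $\Phi\wr\Z$ for every finite group $\Phi$. To see this, take $t\in V$ and a cylinder set whose translates by the powers of $t$ are disjoint, and let $\Phi$ permute $|\Phi|$ disjoint subcylinders regularly. The following lemma is analogous to the $\ell^2$-invisibility results of Sauer--Thumann \cite{ST}.

\begin{lem}\label{theta}
There is a uf-acyclic group $\Theta$ of type $F_\infty$ which contains $V$.
\end{lem}
\begin{proof}
Let $\varphi:V\to V\times V\leq V$ be the inclusion of the first factor, and put $\Theta=\langle V,s\mid s^{-1}vs=\varphi(v)\rangle$. As an ascending HNN extension of $V$, this group is of type $F_\infty$. The kernel of $\Theta\to\Z$ is the increasing union of the groups $V_k=s^kVs^{-k}$. The inclusion $V_k\to V_{k+1}$ is isomorphic to $\varphi$, so it factors through a subgroup $V_k\times F^r$ for every $r$.

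Let $M=\ell^\infty(\Theta;U)$. Taking $r>i$ in Lemma \ref{swindle}, we see that $H_i(V_k;M)\to H_i(V_{k+1};M)$ is zero. Hence $H_\ast(\bigcup_kV_k;M)=0$, and the Hochschild--Serre spectral sequence gives $H_\ast(\Theta;M)=0$.
\end{proof}

\section{Positive results}\label{positive}

\subsection{Coarse homology}
Let $D_R^n(X)$ be the space of finitely supported $\kk$-valued functions on the $(n+1)$-tuples of diameter at most $R$. By local finiteness these spaces form a cosimplicial vector space. We denote its cohomology by $H^n_R(X)$. Restriction makes $\{H^n_R(X)\}_R$ an inverse system, and
\[
H_n(X;\kk)=\varinjlim_R H^n_R(X)^\vee,
\]
where $\vee$ denotes the linear dual. Thus coarse homology is naturally an ind-object of linearly compact vector spaces. The completed tensor product of such objects is
\[
H_i(X;\kk)\,\widehat\otimes\,H_j(Y;\kk)=\varinjlim_R\bigl(H^i_R(X)\otimes H^j_R(Y)\bigr)^\vee.
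\]

\begin{prp}\label{coarse}
We have $H_n(X\times Y;\kk)\cong\bigoplus_{i+j=n}H_i(X;\kk)\,\widehat\otimes\,H_j(Y;\kk)$. A summand is zero if and only if one of its factors is zero.
\end{prp}
\begin{proof}
For the strong product, $D^n_R(X\times Y)=D^n_R(X)\otimes D^n_R(Y)$. The Eilenberg--Zilber and K\"unneth theorems give $H^n_R(X\times Y)\cong\bigoplus H^i_R(X)\otimes H^j_R(Y)$, naturally in $R$. Dualizing and passing to the limit proves the formula.

Call an inverse system $\{W_R\}$ {\it pro-zero} if for each $R$ some map $W_{R'}\to W_R$ is zero. A tensor product of two systems is pro-zero exactly when one of them is. It therefore suffices to show that $\varinjlim W_R^\vee=0$ if and only if $\{W_R\}$ is pro-zero.

The ``if'' part is clear. If the system is not pro-zero, then for some $R$ the images of the $W_{R'}$ in $W_R$ form a decreasing chain of non-zero subspaces. Either the chain stabilizes, or we can choose linearly independent vectors from infinitely many of its members. In both cases some functional on $W_R$ is non-zero on every member, and this functional survives in the limit.
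\end{proof}

\subsection{Uniformly finite homology}
Let $G$ be of type $F_\infty$, and let $E$ be the universal cover of a $K(G,1)$ with finite skeleta. Let $(D^\ast,\delta)$ be the complex of real $\ell^1$-cochains on $E$. Its dual $(C_\ast,\partial)$ is the complex of bounded chains, and it computes $\Huf_\ast(G;\R)$. We use primes for the corresponding objects of a second group $G'$ of type $F_\infty$.

\begin{prp}\label{nonvanishing}
If $\Huf_p(G;\R)\neq0$ and $\Huf_q(G';\R)\neq0$, then $\Huf_{p+q}(G\times G';\R)\neq0$.
\end{prp}
\begin{proof}
We claim that $\Huf_p(G;\R)\neq0$ if and only if there are bounded sequences of cycles $z_k\in C_p$ and cochains $u_k\in D^p$ with $\langle z_k,u_k\rangle=1$ and $\|\delta u_k\|_1\to0$.

If the homology vanishes, the open mapping theorem gives a bounded sequence $b_k$ with $\partial b_k=z_k$. Then $1=\langle b_k,\delta u_k\rangle$, so such sequences cannot exist. Conversely, the space of $p$-cycles is the dual of $Q=D^p/\overline{\delta D^{p-1}}$. If no such sequences exist, then $\delta:Q\to D^{p+1}$ is bounded below. Its adjoint then maps $C_{p+1}$ onto the cycles. This proves the claim.

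Given such sequences for $G$ and $G'$, the cross products $z_k\times z_k'$ and $u_k\times u_k'$ are such sequences for $G\times G'$.
\end{proof}

We say that $G$ has a {\it linear contraction below $p$} if there are bounded linear maps $h:D^{i+1}\to D^i$, for $0\leq i<p$, such that $h\delta+\delta h=1$ on $D^i$ for $i<p$.

\begin{prp}\label{vanishing}
If $G$ has a linear contraction below $p$, then $m(G\times G')\geq p+m(G')$. Every $G$ has a linear contraction below $\min\{m(G),1\}$.
\end{prp}
\begin{proof}
The bounded chains on $E\times E'$ form the complex $\Hom(D^\ast,C'_\ast)$ of bounded linear maps. Extend $h$ by zero. The chain map $1-h\delta-\delta h$ is homotopic to the identity and factors through the subcomplex $D^{\geq p}$. Hence $\Huf_\ast(G\times G';\R)$ is a retract of the homology of $\Hom(D^{\geq p},C'_\ast)$. Each column of this double complex has the form $\ell^\infty(I;C'_\ast)$, and it is exact in degrees less than $m(G')$ by the open mapping theorem. This proves the first assertion.

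The second assertion is empty if $m(G)=0$. If $m(G)\geq1$, then $G$ is non-amenable \cite{BW}. So there are injections $\psi_1,\psi_2$ of the vertex set of $E$ into itself, at bounded distance from the identity, with disjoint images \cite{CGH}. The points $\psi_2^k\psi_1(v)$ are distinct for distinct pairs $(k,v)$. Joining $v,\psi_1(v),\psi_2\psi_1(v),\dots$ by geodesics gives a proper ray $\gamma_v$, and these rays together use each edge a bounded number of times. Then $(hf)(v)=-\langle\gamma_v,f\rangle$ defines a bounded map $D^1\to D^0$ with $h\delta=1$.
\end{proof}

\section{Two matrices over a lamplighter group}\label{lamp}

\subsection{One lamp}
Let $d=10^4$ and $\Phi=\{\pm1,\pm i\}^{d+1}$, with coordinate functions $z_0,\dots,z_d$. We consider three pairwise disjoint sets of characters of $\Phi$:
\begin{align*}
\mathcal L&=\{z_j\mid 1\leq j\leq d\},\\
\mathcal N&=\{\bar z_j\chi\mid 1\leq j\leq d,\ \chi\text{ a monomial in }z_1,\dots,z_{j-1}\},\\
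\mathcal N'&=\{z_j\chi\mid 1\leq j\leq d,\ \chi\text{ a non-constant monomial in }z_1,\dots,z_{j-1}\}.
\end{align*}

\begin{df}
For $\mathcal S=\mathcal L,\mathcal N,\mathcal N'$, put
\[
e_{\mathcal S}=\frac1{|\Phi|}\sum_{g\in\Phi}\Bigl(\sum_{\chi\in\mathcal S}2\Rea(z_0\chi)(g)\Bigr)g\ \in\ \frac1{|\Phi|}\Z\Phi.
\]
We write $e=e_{\mathcal L}$, $\nu=e_{\mathcal N}$ and $\nu'=e_{\mathcal N'}$.
\end{df}

The element $e_{\mathcal S}$ is the sum of the primitive idempotents of the characters $z_0\chi$ and $\overline{z_0\chi}$, for $\chi\in\mathcal S$. It acts on real functions on $\Phi$ as the orthogonal projection onto $\{\Rea(z_0P)\mid P\in{\rm span}_\C\mathcal S\}$. Hence $e,\nu,\nu'$ are non-zero idempotents of augmentation zero, and
\begin{equation}\label{orth}
e\nu=e\nu'=\nu\nu'=0.
\end{equation}
They are fixed by the linear anti-involution $x\mapsto x^\ast$ induced by $g\mapsto g^{-1}$. We write $\|\cdot\|_1$ for the $\ell^1$-norm on a real group ring.

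\begin{lem}\label{large}
We have $\|e\|_1\geq72$.
\end{lem}
\begin{proof}
Give $\Phi$ the uniform probability measure and put $Y=\sum_{j=1}^d\Rea(z_0z_j)$, so that $\|e\|_1=2\,\mathbb E|Y|$. The summands are independent, and each takes the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Thus $\mathbb EY^2=d/2$ and $\mathbb EY^4\leq3d^2/4$. H\"older's inequality gives
\[
\mathbb E|Y|\geq(\mathbb EY^2)^{3/2}(\mathbb EY^4)^{-1/2}\geq\sqrt{d/6}>36.\qedhere
\]
\end{proof}

The two recursions in the next proof are variants of the classical Schur and Rudin--Shapiro constructions; compare \cite{Fou}.

\begin{lem}\label{paley}
For every $f\in\R^\Phi$, there are $g\in\nu\R^\Phi$ and $g'\in\nu'\R^\Phi$ such that
\[
\|ef+g\|\leq3\|f\|\qquad\text{and}\qquad\|ef+g'\|\leq3\|f\|.
\]
\end{lem}
\begin{proof}
We may assume $\|f\|=1$. Write $ef=\Rea(z_0\sum_jw_j)$, where $w_j=c_jz_j$ and $c_j\in\C$. Since $\mathbb E(ef)^2\leq\mathbb Ef^2$, we have $\sum_j|c_j|^2\leq2$. It suffices to find a function $P$ with $|P|\leq3$ in each of the sets $\sum_jw_j+{\rm span}\,\mathcal N$ and $\sum_jw_j+{\rm span}\,\mathcal N'$, since then $\Rea(z_0P)$ has the required form.

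For $\mathcal N$, put $P_0=0$, $r_0=1$, and
\[
P_j=P_{j-1}+w_j-\bar w_jP_{j-1}^2/r_{j-1}^2,\qquad r_j^2=r_{j-1}^2+4|c_j|^2.
\]
The term $\bar w_jP_{j-1}^2$ lies in ${\rm span}\,\mathcal N$. For complex numbers $w,\zeta$ with $|\zeta|=r$, we have
\[
w-\bar w\zeta^2/r^2=2i\operatorname{Im}(w\bar\zeta)\,\zeta/r^2,
\]
which is perpendicular to $\zeta$ and has modulus at most $2|w|$. By the maximum principle, $|\zeta+w-\bar w\zeta^2/r^2|^2\leq r^2+4|w|^2$ whenever $|\zeta|\leq r$. Inductively $|P_j|\leq r_j$, so $|P_d|\leq3$.

For $\mathcal N'$, put $P_0=0$, $Q_0=1$, and
\[
P_j=P_{j-1}+w_jQ_{j-1},\qquad Q_j=Q_{j-1}-\bar w_jP_{j-1}.
\]
Then $|P_j|^2+|Q_j|^2=(1+|c_j|^2)(|P_{j-1}|^2+|Q_{j-1}|^2)$, so $|P_d|\leq\exp(1)<3$. Each $Q_{j-1}$ is a function of $z_1,\dots,z_{j-1}$ with mean $1$. Hence $P_d-\sum_jw_j=\sum_jw_j(Q_{j-1}-1)$ lies in ${\rm span}\,\mathcal N'$.
\end{proof}

\subsection{Surjectivity on bounded functions}
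Let $\Lambda=\Phi\wr\Z=B\rtimes\langle t\rangle$. Here $B=\bigoplus_{j\in\Z}\Phi_j$ is abelian, with $\Phi_j=t^{-j}\Phi t^j$. Put $\Pi=\Lambda\times\langle a\rangle$, where $a$ has infinite order. The element $a$ is only needed to handle integral coefficients.

\begin{df}
Put $\kappa=6|\Phi|$. We define two $1\times3$ matrices over $\Z\Pi$ by
\[
\rho=\bigl(\kappa(1-\tfrac16et),\ \kappa\nu,\ 1-a\bigr),\qquad
\rho'=\bigl(\kappa(1-\tfrac16et),\ \kappa\nu',\ 1-a\bigr).
\]
For a left $\Pi$-module $M$, they define homomorphisms $M^3\to M$.
\end{df}

\begin{lem}\label{solve}
Let $\Omega$ be a free $\Lambda$-set and $y\in\ell^\infty(\Omega;\R)$. There are $\alpha,\beta\in\ell^\infty(\Omega;\R)$ such that
\[
(1-\tfrac16et)\alpha+\nu\beta=y.
\]
Moreover, $\alpha=\sum_{k\geq0}\alpha_k$, where $\alpha_0=y$ and ${\rm Supp}\,\alpha_{k+1}\subset\Phi t\cdot{\rm Supp}\,\alpha_k$. The same holds with $\nu'$ in place of $\nu$.
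\end{lem}
\begin{proof}
Put $\alpha_0=y$. Given $\alpha_k$, apply Lemma \ref{paley} to $t\alpha_k$ on each $\Phi$-orbit. We obtain $g_k=\nu g_k$ such that
\[
\alpha_{k+1}=\tfrac16(et\alpha_k+g_k)
\]
has the stated support and satisfies $\|\alpha_{k+1}\|\leq\frac12\|\alpha_k\|$. Also $\|g_k\|\leq(3+\|e\|_1)\|\alpha_k\|$. Hence $\alpha=\sum_k\alpha_k$ and $\beta=-\frac16\sum_kg_k$ converge uniformly, and they solve the equation. The proof for $\nu'$ is identical.
\end{proof}

The next lemma is a rounding argument of the kind used in \cite{Whyte}.

\begin{lem}\label{round}
Let $\Omega$ be a free $\Pi$-set. Suppose that $\alpha,\beta\in\ell^\infty(\Omega;\R)$ and that $y=\rho(\alpha,\beta,0)$ is integer-valued. Then there are $\alpha^\flat,\beta^\flat,\gamma\in\ell^\infty(\Omega;\Z)$ with
\[
\rho(\alpha^\flat,\beta^\flat,\gamma)=y\qquad\text{and}\qquad\alpha-\alpha^\flat\in(1-a)\ell^\infty(\Omega;\R).
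\]
The same holds for $\rho'$.
\end{lem}
\begin{proof}
Summing along the orbits of $a$, choose a possibly unbounded function $S$ with $(1-a)S=\alpha$. Put $\eta=S-\lfloor S\rfloor$ and $\alpha^\flat=\alpha-(1-a)\eta=(1-a)\lfloor S\rfloor$. Then $\alpha^\flat$ is bounded and integer-valued. Write $\beta=\beta^\flat+(1-a)\eta'$ in the same way.

Since $a$ is central, we have $y-\rho(\alpha^\flat,\beta^\flat,0)=(1-a)\xi$, where $\xi=\rho(\eta,\eta',0)$ is bounded. The left-hand side is integer-valued, so $\xi$ and $a\xi$ have the same fractional part. Thus $(1-a)\xi=(1-a)\lfloor\xi\rfloor$, and we take $\gamma=\lfloor\xi\rfloor$.
\end{proof}

Lemmas \ref{solve} and \ref{round} together give the following.

\begin{prp}\label{onto}
For every free $\Pi$-set $\Omega$, the maps $\rho,\rho':\ell^\infty(\Omega;A)^3\to\ell^\infty(\Omega;A)$ are surjective.
\end{prp}

\subsection{Failure of surjectivity in a product}
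Let $G$ and $G'$ be groups containing $\Pi$, and put $M_A=\ell^\infty(G\times G';A)$. The group $\Pi$ acts on $M_A$ in two commuting ways. We write $xf$ for the action of $x$ through $G$, and $x^{(2)}f$ for its action through $G'$. Put
\[
Z_A=\ker(\rho:M_A^3\to M_A).
\]
The second action preserves $Z_A$.

\begin{prp}\label{key}
The map $\rho'^{(2)}:Z_A^3\to Z_A$ is not surjective.
\end{prp}
\begin{proof}
We construct an element of $Z_\Z$ which does not lie in $\rho'^{(2)}(Z_\R^3)$. This proves the statement for both choices of $A$.

{\it Step 1: a mean along the diagonal.} The subgroup
\[
\Delta=\{(ga^i,ga^j)\mid g\in\Lambda,\ i,j\in\Z\}\leq G\times G'
\]
is solvable, so it has a left-invariant mean. For $f\in M_\R$, let $\tau(f)$ be the mean of $f|_\Delta$. Then $|\tau(f)|\leq\|f\|$, and invariance gives
\begin{equation}\label{trace}
\tau(af)=\tau(a^{(2)}f)=\tau(f),\qquad\tau(x^{(2)}f)=\tau(x^\ast f)\quad\text{for }x\in\R\Lambda.
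\end{equation}
Let $(\alpha,\beta,\gamma)\in Z_\R$. Applying $w\in\R\Lambda$ and then $\tau$ to the equation $\rho(\alpha,\beta,\gamma)=0$, we obtain
\begin{equation}\label{cycle}
\tau(w\alpha)=\tfrac16\tau(wet\alpha)\qquad\text{whenever }w\nu=0.
\end{equation}

{\it Step 2: an inequality satisfied by the image.} Define a linear map $D:\R B\to\R B$ by
\[
Du=\tfrac1{36}\,t^{-1}eut.
\]
Suppose that $z=\rho'^{(2)}(z_1,z_2,z_3)$ with $z_k\in Z_\R$. Let $\alpha$ and $\alpha_k$ be the first components of $z$ and $z_k$. Then
\[
\alpha=\kappa\bigl(\alpha_1-\tfrac16(et)^{(2)}\alpha_1+\nu'^{(2)}\alpha_2\bigr)+(1-a)^{(2)}\alpha_3.
\]
For $u\in\R B$, the identities \eqref{trace} give
\[
\kappa^{-1}\tau(u\alpha)=\tau(u\alpha_1)-\tfrac16\tau(t^{-1}eu\,\alpha_1)+\tau(\nu'u\,\alpha_2).
\]
We now use \eqref{orth} and the commutativity of $\R B$. The element $w=\nu'u$ satisfies $w\nu=we=0$, so the last term vanishes by \eqref{cycle}. The element $w=t^{-1}eu$ satisfies $w\nu=0$ and $we=w$, so \eqref{cycle} shows that the middle term is $-\tau((Du)\alpha_1)$. Therefore
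\begin{equation}\label{obstruction}
|\tau(u\alpha)|\leq\kappa\,\|\alpha_1\|\,\|u-Du\|_1\qquad\text{for all }u\in\R B.
\end{equation}

{\it Step 3: test elements.} For $x\in\R\Phi$, write $x_j=t^{-j}xt^j\in\R\Phi_j$. For $0\leq k\leq K$, we have
\[
D^k\nu_{-K}=36^{-k}\,e_1\cdots e_k\,\nu_{k-K}.
\]
Moreover $D^{K+1}\nu_{-K}=0$, because $e\nu=0$. Hence $u_K=\sum_{k=0}^KD^k\nu_{-K}$ satisfies
\begin{equation}\label{small}
\|u_K-Du_K\|_1=\|\nu_{-K}\|_1=\|\nu\|_1.
\end{equation}

The projection $B\to\bigoplus_{j\geq0}\Phi_j$ induces a ring homomorphism which does not increase the $\ell^1$-norm. It kills $\nu_j$ for $j<0$, since $\nu$ has augmentation zero. It therefore maps $u_K\nu$ to $36^{-K}\nu\,e_1\cdots e_K$. The factors of this product belong to different lamps, so their norms multiply. By Lemma \ref{large},
\[
\|u_K\nu\|_1\geq\bigl(\|e\|_1/36\bigr)^K\|\nu\|_1\geq2^K\|\nu\|_1.
\]
This number is the norm of the functional $f\mapsto(u_K\nu f)(1)$ on $\ell^\infty(B;\R)$. By the uniform boundedness principle, there is $f\in\ell^\infty(B;\R)$ with
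\begin{equation}\label{big}
\sup_K|(u_K\nu f)(1)|=\infty.
\end{equation}

{\it Step 4: a cycle violating the inequality.} Extend $f$ by zero to $\Lambda$, and apply Lemma \ref{solve} with $\Omega=\Lambda$ and $y=\nu f$. Subtracting $f$ from the resulting $\beta$, we obtain $\alpha^0,\beta^0\in\ell^\infty(\Lambda;\R)$ with
\[
(1-\tfrac16et)\alpha^0+\nu\beta^0=0.
\]
The $k$-th term of the series for $\alpha^0$ is supported on $t^kB$, so $\alpha^0|_B=\nu f$.

Define $\iota:\ell^\infty(\Lambda;\R)\to M_\R$ by $(\iota\phi)(ga^i,g'a^j)=\phi(gg'^{-1})$ for $g,g'\in\Lambda$, and by zero outside $\Pi\times\Pi$. This map commutes with the first action of $\Lambda$, and $\tau(\iota\phi)=\phi(1)$. Thus $\rho(\iota\alpha^0,\iota\beta^0,0)=0$. Lemma \ref{round}, applied to the first action, gives $z=(\alpha,\beta,\gamma)\in Z_\Z$ with $\alpha-\iota\alpha^0\in(1-a)M_\R$. By \eqref{trace},
\[
\tau(u_K\alpha)=\tau(u_K\iota\alpha^0)=(u_K\alpha^0)(1)=(u_K\nu f)(1).
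\]
This sequence is unbounded by \eqref{big}. If $z$ belonged to $\rho'^{(2)}(Z_\R^3)$, it would be bounded by \eqref{obstruction} and \eqref{small}. Hence $z\notin\rho'^{(2)}(Z_\R^3)$.
\end{proof}

\section{Realization by graph products}\label{graphprod}
Let $\Theta$ be the group of Lemma \ref{theta}. It contains $V$, so Theorem \ref{thmC} is a special case of the following.

\begin{prp}\label{realization}
Let $\sigma$ be an $r\times s$ matrix over $\Z\Theta$, and let $p\geq3$. There is a group $G\geq\Theta$ of type $F_\infty$ with the following property. For every normed abelian group $U$ and $M=\ell^\infty(G;U)$, we have
\[
H_k(G;M)\cong
\begin{cases}
\ker(\sigma:M^s\to M^r)&k=p,\\
\coker(\sigma:M^s\to M^r)&k=p-1,\\
0&\text{otherwise}.
\end{cases}
\]
These isomorphisms are natural for $G$-homomorphisms between such modules.
\end{prp}
\begin{proof}
{\it Step 1: a flag complex.} Let $E$ be a Cayley graph of $\Theta$. Attach $r$ free orbits of $(p-2)$-spheres at its vertices, and call the result $E_1$. Since $E_1$ is connected and $p-2\geq1$, the map
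\[
\pi_{p-2}(E_1)\to H_{p-2}(E_1,E)\cong(\Z\Theta)^r
\]
is surjective. We can therefore attach $s$ free orbits of $(p-1)$-cells with any prescribed boundary map relative to $E$. We obtain a free cocompact $\Theta$-complex $L_0\supset E$ such that, for every $\Theta$-module $M$, the complex $C_\ast(L_0,E)\otimes_\Theta M$ is
\begin{equation}\label{twoterm}
M^s\xrightarrow{\ \sigma\ }M^r\qquad\text{in degrees }p-1\text{ and }p-2.
\end{equation}

Replace the finite CW pair $(L_0/\Theta,E/\Theta)$ by a homotopy equivalent finite simplicial pair, subdivide barycentrically, and pull back the covering. We may thus assume that $L_0$ is a flag complex on whose simplices $\Theta$ acts freely and cocompactly, and that $E$ is a full subcomplex. The complex $C_\ast(L_0,E)\otimes_\Theta M$ is then naturally homotopy equivalent to \eqref{twoterm}.

Let $L=L_0\cup CE$, where $CE$ is the cone on $E$ with apex $o$. Then $L$ is a flag complex with finitely many $\Theta$-orbits of simplices. The group $\Theta$ fixes $o$ and acts freely on all other simplices.

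{\it Step 2: the group.} Let $W$ be the graph product, over the $1$-skeleton of $L$, of copies $\Theta_v$ of $\Theta$. The group $\Theta$ acts on $W$ by permuting the vertex groups as it permutes the vertices of $L$. We define
\[
G=W\rtimes\Theta.
\]
For a possibly empty simplex $\lambda$ of $L$, put $W_\lambda=\prod_{v\in\lambda}\Theta_v\leq W$. Let $\Sigma$ be the order complex of the poset of all cosets $wW_\lambda$. This is the right-angled building of the graph product, and it is contractible \cite{Davis,Meier}. For infinite $L$ this follows from the finite case, since $\Sigma$ is the increasing union of the buildings of the finite full subcomplexes of $L$.

The group $G$ acts on $\Sigma$. Every simplex is a $W$-translate of a unique chain $W_{\lambda_0}\subsetneq\dots\subsetneq W_{\lambda_k}$, so there are finitely many $G$-orbits of simplices. The stabilizer of such a chain is
\[
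\begin{cases}
W_{\lambda_0}\times\Theta&\text{if }\lambda_k\subset\{o\},\\
W_{\lambda_0}&\text{otherwise}.
\end{cases}
\]
All stabilizers are finite products of copies of $\Theta$, so they are of type $F_\infty$. Hence $G$ is of type $F_\infty$ by \cite[Theorem 7.3.1]{Geo}.

{\it Step 3: the homology.} Let $M=\ell^\infty(G;U)$. Let $\Sigma'\subset\Sigma$ be the subcomplex formed by the translates of the chains with $\lambda_0\neq\emptyset$. The stabilizer of each simplex of $\Sigma'$ has a direct factor isomorphic to $\Theta$. Its homology with coefficients in $M$ therefore vanishes, by Lemmas \ref{swindle} and \ref{theta}. The spectral sequence of equivariant homology gives $H^G_\ast(\Sigma';M)=0$. Since $\Sigma$ is contractible, we obtain
\[
H_k(G;M)\cong H^G_k(\Sigma;M)\cong H^G_k(\Sigma,\Sigma';M).
\]

The group $W$ permutes freely the simplices outside $\Sigma'$. The chains with $\lambda_0=\emptyset$ represent their orbits. These chains are the simplices of $CL$ not contained in $L$, where $CL$ is the cone on the barycentric subdivision of $L$. Thus $C_\ast(\Sigma,\Sigma')$ is induced from the $\Theta$-complex $C_\ast(CL,L)$, and Shapiro's lemma gives
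\[
H^G_k(\Sigma,\Sigma';M)\cong H^\Theta_k(CL,L;M).
\]
The cones $CL$ and $CE$ are contractible, so each has equivariant homology $H_\ast(\Theta;M)=0$. The long exact sequences of pairs and excision now give
\[
H^\Theta_k(CL,L;M)\cong H^\Theta_{k-1}(L;M)\cong H^\Theta_{k-1}(L,CE;M)\cong H^\Theta_{k-1}(L_0,E;M).
\]
The last group is the homology of \eqref{twoterm} in degree $k-1$. Every map used is natural in $M$.
\end{proof}

\section{Counterexamples to the K\"unneth formula}\label{failure}
Since $V$ contains $\Lambda$ and $V\times V$, it contains $\Pi$. We fix an embedding $\Pi\leq V\leq\Theta$.

\begin{df}
Let $\sigma=\rho\oplus\rho'$, a $2\times6$ matrix over $\Z\Theta$. For $p\geq3$, let $G_p$ be the group which Proposition \ref{realization} associates with $\sigma$ and $p$.
\end{df}

\begin{prp}\label{main}
For $p,q\geq3$, we have $\Huf_k(G_p;A)=0$ for $k\neq p$, and $\Huf_{p+q-1}(G_p\times G_q;A)\neq0$.
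\end{prp}
\begin{proof}
By Proposition \ref{onto}, the matrix $\sigma$ is surjective on $\ell^\infty(G_p;A)$. So the first assertion follows from Proposition \ref{realization}.

Next, let
\[
M=\ell^\infty(G_p\times G_q;A)=\ell^\infty(G_p;\ell^\infty(G_q;A)).
\]
The first action makes $G_p\times G_q$ a free $\Pi$-set, so $\sigma$ is surjective on $M$ as well. Hence $H_k(G_p;M)=0$ for $k\neq p$, and
\[
H_p(G_p;M)\cong Z:=\ker(\sigma:M^6\to M^2).
\]
By naturality this is an isomorphism of $G_q$-modules. The Hochschild--Serre spectral sequence has a single non-zero row, so
\[
\Huf_{p+q-1}(G_p\times G_q;A)\cong H_{q-1}(G_q;Z).
\]

By \eqref{exp}, we have $Z=\ell^\infty(G_q;U)$, where $U$ is the kernel of $\sigma$ on $\ell^\infty(G_p;A)^6$ with the supremum norm. We may therefore apply Proposition \ref{realization} to $G_q$ and $U$, which gives
\[
H_{q-1}(G_q;Z)\cong\coker(\sigma^{(2)}:Z^6\to Z^2).
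\]
Both copies of $\sigma$ are block diagonal. Hence this group has the cokernel of $\rho'^{(2)}:Z_A^3\to Z_A$ as a direct summand. That summand is non-zero by Proposition \ref{key}.
\end{proof}

\begin{prp}\label{noformula}
We have $\Huf_\ast(G_3;A)\cong\Huf_\ast(F^3;A)$ as graded $A$-modules, whereas $\Huf_5(G_3\times G_3;A)\neq0$ and $\Huf_5(F^3\times F^3;A)=0$.
\end{prp}
\begin{proof}
The assertions about degree $5$ follow from Proposition \ref{main} and Lemma \ref{swindle}. The homologies of $G_3$ and $F^3$ are both concentrated in degree $3$; for $F^3$ we use Lemma \ref{swindle} and the fact that a product of three trees has dimension $3$.

In degree $3$, each of them is a submodule of the bounded $A$-valued functions on a countable set. Each also contains a copy of $\ell^\infty(\mathbb N;A)$. For $G_3$, take the elements $(0,0,\gamma)\in\ker\rho$ with $\gamma$ constant on the orbits of $a$. For $F^3$, take the cycles carried by infinitely many disjoint flats in the product of trees.

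For $A=\R$, both are therefore vector spaces of dimension $2^{\aleph_0}$. For $A=\Z$, the bounded integer-valued functions on a set form a free abelian group by N\"obeling's theorem \cite{Nob}. So both are free abelian of rank $2^{\aleph_0}$.
\end{proof}

\begin{rem}
By Proposition \ref{vanishing}, the group $G_p$ has no linear contraction below $p$, although its homology vanishes in this range. So this vanishing cannot be proved by a bounded linear swindle on $\ell^1$-cochains. In Banach space terms, one of the closed subspaces $\delta D^i\subset D^{i+1}$ is an uncomplemented copy of $\ell^1$ in $\ell^1$. The existence of such copies is a theorem of Bourgain \cite{Bou}. Proposition \ref{key} needs more than their existence: the defect of one factor has to be detected by the cycles of the other. This is the purpose of the two orthogonal corrections in Lemma \ref{paley}.
\end{rem}

\begin{rem}
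The groups $G_p$ contain $V$, so they have torsion and infinite cohomological dimension. We do not know whether (K) can fail for two groups with finite classifying spaces.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Asao} Y.~Asao, {\it Magnitude, path and coarse homology}, arXiv:2611.05972.
\bibitem{BW} J.~Block and S.~Weinberger, {\it Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992), 907--918.
\bibitem{Bou} J.~Bourgain, {\it A counterexample to a complementation problem}, Compositio Math. 43 (1981), 133--144.
\bibitem{BNW} J.~Brodzki, G.~A.~Niblo and N.~Wright, {\it Pairings, duality, amenability and bounded cohomology}, J. Eur. Math. Soc. 14 (2012), 1513--1518.
\bibitem{Brown} K.~S.~Brown, {\it Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem{Brown87} K.~S.~Brown, {\it Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.
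\bibitem{CGH} T.~Ceccherini-Silberstein, R.~Grigorchuk and P.~de la Harpe, {\it Amenability and paradoxical decompositions for pseudogroups and discrete metric spaces}, Proc. Steklov Inst. Math. 224 (1999), 57--97.
\bibitem{Davis} M.~W.~Davis, {\it Buildings are CAT(0)}, in Geometry and Cohomology in Group Theory, London Math. Soc. Lecture Note Ser. 252, 1998, 108--123.
\bibitem{DO} M.~W.~Davis and B.~Okun, {\it Cohomology computations for Artin groups, Bestvina--Brady groups, and graph products}, Groups Geom. Dyn. 6 (2012), 485--531.
\bibitem{Diana} F.~Diana, {\it Aspects of uniformly finite homology}, PhD thesis, Universit\"at Regensburg, 2015.
\bibitem{DN} F.~Diana and P.~W.~Nowak, {\it Eilenberg swindles and higher large scale homology of products of trees}, Groups Geom. Dyn. 11 (2017), 371--392.
\bibitem{Fou} J.~J.~F.~Fournier, {\it On a theorem of Paley and the Littlewood conjecture}, Ark. Mat. 17 (1979), 199--216.
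\bibitem{Geo} R.~Geoghegan, {\it Topological Methods in Group Theory}, Graduate Texts in Mathematics 243, Springer, 2008.
\bibitem{HR} R.~Hepworth and E.~Roff, {\it Bigraded path homology and the magnitude-path spectral sequence}, arXiv:2404.06689.
\bibitem{Meier} J.~Meier, {\it When is the graph product of hyperbolic groups hyperbolic?}, Geom. Dedicata 61 (1996), 29--41.
\bibitem{Nob} G.~N\"obeling, {\it Verallgemeinerung eines Satzes von Herrn E. Specker}, Invent. Math. 6 (1968), 41--55.
\bibitem{NY} P.~W.~Nowak and G.~Yu, {\it Large Scale Geometry}, European Mathematical Society, 2012.
\bibitem{Paley} R.~E.~A.~C.~Paley, {\it On the lacunary coefficients of power series}, Ann. of Math. 34 (1933), 615--616.
\bibitem{Roe} J.~Roe, {\it Lectures on Coarse Geometry}, University Lecture Series 31, American Mathematical Society, 2003.
\bibitem{ST} R.~Sauer and W.~Thumann, {\it $L^2$-invisibility and a class of local similarity groups}, Compositio Math. 150 (2014), 1742--1754.
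\bibitem{Whyte} K.~Whyte, {\it Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.
\end{thebibliography}

\end{document}
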